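\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Solitary waves for Boussinesq-Full dispersion systems]{A short proof of the existence of solitary waves for the Boussinesq-Full dispersion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Angulo Pava and Saut on the existence of smooth solitary waves for the Hamiltonian Boussinesq-Full dispersion systems. It uses neither the concentration-compactness principle nor commutator estimates. Finite and infinite depth are treated together, and no restriction on the depth is needed.
\end{abstract}

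\maketitle

\section{Introduction}

The Boussinesq-Full dispersion (B-FD) systems describe small waves at the interface of two fluid layers under a rigid lid, when the upper layer is shallow and the lower one is not. They were derived by Bona, Lannes and Saut \cite{BLS}, and their Cauchy problem is studied in \cite{Cung,SX}. In one space dimension the elevation $\zeta$ and the velocity $v$ satisfy
\begin{equation}\label{BFD}
\left\{\begin{array}{l}
J_b\partial_t\zeta+\mathcal L_{\mu_2}\partial_x v-\frac{\epsilon}{\gamma}\partial_x(\zeta v)=0,\\[2pt]
J_d\partial_t v+(1-\gamma)J_c\partial_x\zeta-\frac{\epsilon}{2\gamma}\partial_x(v^2)=0,
\end{array}\right.
\end{equation}
where $J_b=1-\mu b\partial_x^2$, $J_d=1-\mu d\partial_x^2$, $J_c=1+\mu c\partial_x^2$ and
$$
\mathcal L_{\mu_2}=\frac1\gamma-\frac{\sqrt\mu}{\gamma^2}|D|\coth(\sqrt{\mu_2}|D|)
+\frac\mu\gamma\Big(a-\frac1{\gamma^2}\coth^2(\sqrt{\mu_2}|D|)\Big)\partial_x^2 .
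$$
Here $\gamma\in(0,1)$ is the density ratio, $\epsilon>0$ and $\mu>0$ measure nonlinearity and dispersion, and $\mu_2\in(0,+\infty]$ measures the depth of the lower layer. When $\mu_2=+\infty$, the factor $\coth$ is replaced by $1$. The coefficients form the three-parameter family
\begin{equation}\label{family}
\begin{gathered}
a=\tfrac13(1-\alpha_1-3\beta),\quad b=\tfrac13\alpha_1,\quad c=\beta\alpha_2,\quad d=\beta(1-\alpha_2),\\
\alpha_1\ge0,\qquad \beta\ge0,\qquad \alpha_2\le1.
\end{gathered}
\end{equation}
We consider the linearly well-posed Hamiltonian case
\begin{equation}\label{ham}
b=d>0,\qquad a\le0,\qquad c\le0.
\end{equation}
Since $c+d=\beta\ge0$ and $a+b=\frac13-\beta\le\frac13$, we then have
\begin{equation}\label{coef}
|c|\le b\le\tfrac13+|a|.
\end{equation}

A solitary wave $\zeta=\xi(x-\omega t)$, $v=\nu(x-\omega t)$ of speed $\omega$ is a nontrivial solution, vanishing at infinity, of
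\begin{equation}\label{sol}
\left\{\begin{array}{l}
(1-\gamma)J_c\xi-\omega J_b\nu=r\nu^2,\\[2pt]
-\omega J_b\xi+\mathcal L_{\mu_2}\nu=2r\xi\nu,
\end{array}\right.
\qquad r=\frac{\epsilon}{2\gamma}.
\end{equation}
Such waves were constructed by Angulo Pava and Saut \cite[Theorem 1.1]{AS} with the concentration-compactness principle of Lions \cite{Lions}. To exclude dichotomy they cut a minimizing sequence into pieces and control the nonlocal interactions by the commutator theorems of Calder\'on and Coifman--Meyer, separately for infinite and finite depth. Dougalis, Dur\'an and Saridaki \cite{DDS} later enlarged the range of speeds by modifying that argument. Our purpose is to give an elementary proof of the existence theorem of \cite{AS}, in the following form.

\begin{teo}\label{main}
Let $\gamma\in(0,1)$, $\epsilon>0$, $\mu>0$ and $\mu_2\in(0,+\infty]$, and let the coefficients \eqref{family} satisfy \eqref{ham}. If
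\begin{equation}\label{speed}
|\omega|<(1-\gamma)\min\Big\{1,\frac{|c|}{b}\Big\},
\end{equation}
then \eqref{sol} has a nontrivial solution $(\xi,\nu)\in H^\infty(\R)\times H^\infty(\R)$.
\end{teo}

\begin{remark}\label{compare}
We compare this statement with that of \cite{AS}.
\begin{enumerate}
\item The case $\mu_2=+\infty$ is part (a) of their theorem. Part (b) concerns finite $\mu_2$ and also assumes $\sqrt{\mu/\mu_2}<\gamma^2\alpha_0$, where
\begin{equation}\label{ab}
\alpha_0=\frac1\gamma-|\omega|-\frac1{\beta_0},\qquad
\beta_0=4\gamma\big(1+\gamma^2|a|-\gamma^3b|\omega|\big).
\end{equation}
Theorem \ref{main} shows that this assumption can be dropped.
\item The discussion in \cite{AS} also allows $|c|>b$, which by \eqref{coef} does not occur in the family \eqref{family}. The argument given there needs $\beta_0>0$ and $\alpha_0>0$. Proposition \ref{other} covers all coefficients satisfying \eqref{ham} for which these two inequalities hold. Outside the family, positivity of the underlying quadratic form can fail; see Remark \ref{limit}.
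\end{enumerate}
\end{remark}

The proof rests on two observations. First, the nonlocal part of the symbol of $\mathcal L_{\mu_2}$ is a quadratic polynomial in a single quantity, with coefficients independent of the depth. Completing a square then gives coercivity. Second, once the linear part is used as a Hilbert norm, it never has to be localized. We maximize $\int\xi\nu^2$ on the unit sphere, center each term of a maximizing sequence at a maximum point of $|\nu|$, and show directly that the weak limit solves the equation. The only compactness needed is the weak compactness of a Hilbert ball.

The variational ideas are classical. Optimizing a homogeneous quotient goes back at least to Weinstein \cite{W}, and translating to obtain a nonzero weak limit to Lieb \cite{Lieb}. The device of adding a compactly supported function to an optimizing sequence and passing to the limit is taken from Brezis and Lieb \cite{BL}; see also the survey \cite{Sab}. For nonlocal problems, a related approach combining a translation lemma with the Brezis--Lieb splitting lemma is developed in \cite{BFV}. No result of these papers is used below.

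Section 2 contains the coercivity estimate and Section 3 completes the proof of Theorem \ref{main}. Section 4, which is not needed for that proof, deals with other speeds and coefficients.

\vspace{0.3cm}
\noindent{\bf Notations.} Functions of $x$ are real valued. We write $\|\cdot\|$ and $|\cdot|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and $\hat f(k)$ for the unitary Fourier transform. The multiplier with symbol $M(k)$ is $M(D)$. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and $I$ is the identity matrix. We use two standard facts: $H^1(\R)$ embeds continuously in the continuous functions vanishing at infinity, and $H^m(\R)$ is an algebra for $m\ge1$.

\section{Coercivity of the linear part}

Put $s=s(k)=\frac{\sqrt\mu}{\gamma}|k|\coth(\sqrt{\mu_2}|k|)$, extended by continuity to $k=0$. Since $x\le x\coth x\le x+1$ for $x>0$, we have for every $\mu_2\in(0,+\infty]$
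\begin{equation}\label{s}
\frac{\sqrt\mu}{\gamma}|k|\le s\le\frac{\sqrt\mu}{\gamma}\big(|k|+\mu_2^{-1/2}\big).
\end{equation}
The symbols of $J_b$, $J_c$ and $\mathcal L_{\mu_2}$ are
$$
j_b=1+\mu bk^2,\qquad j_c=1+\mu|c|k^2,\qquad
\ell=\frac1\gamma\big(1-s+s^2+\mu|a|k^2\big).
$$
With $u=(\xi,\nu)$, system \eqref{sol} becomes
\begin{equation}\label{eq}
M(D)u=r(\nu^2,\,2\xi\nu),\qquad
M(k)=\begin{pmatrix}(1-\gamma)j_c&-\omega j_b\\ -\omega j_b&\ell\end{pmatrix}.
\end{equation}

\begin{lema}\label{coercive}
Under the hypotheses of Theorem \ref{main} there is $C>0$ such that
\begin{equation}\label{M}
C^{-1}(1+k^2)I\le M(k)\le C(1+k^2)I\qquad\text{for all }k\in\R.
\end{equation}
\end{lema}

\begin{proof}
The upper bound follows from \eqref{s}. For the lower bound, note that $1-s+s^2=\frac12(1+s^2)+\frac12(1-s)^2$ and $s^2\ge\mu k^2$. Hence
\begin{equation}\label{ell}
\ell\ge\frac1{2\gamma}\big(1+(1+2|a|)\mu k^2\big).
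\end{equation}
Now $\frac1{2\gamma}\ge1-\gamma$, and $1+2|a|\ge|c|$ by \eqref{coef}, so $\ell\ge(1-\gamma)j_c$. The least eigenvalue of $M(k)$ is therefore at least
\begin{equation}\label{low}
(1-\gamma)j_c-|\omega|j_b=\big(1-\gamma-|\omega|\big)+\mu\big((1-\gamma)|c|-b|\omega|\big)k^2 .
\end{equation}
Both coefficients on the right are positive by \eqref{speed}.
\end{proof}

\section{Existence and regularity of the solitary waves}

Theorem \ref{main} follows from Lemma \ref{coercive} and the next result.

\begin{prop}\label{exist}
Let $M(k)$ be a real symmetric $2\times2$ matrix, continuous and even in $k$, which satisfies \eqref{M}, and let $r>0$. Then $M(D)u=r(\nu^2,2\xi\nu)$ has a nonzero solution $u=(\xi,\nu)\in H^\infty(\R)\times H^\infty(\R)$.
\end{prop}

\begin{proof}
Give $X=H^1(\R)\times H^1(\R)$ the real scalar product
$$
(u,w)_X=\int_\R M(k)\hat u(k)\cdot\overline{\hat w(k)}\,dk .
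$$
Its norm is translation invariant and, by \eqref{M}, equivalent to the usual one. The functional $F(u)=\int_\R\xi\nu^2\,dx$ is also translation invariant, and
\begin{equation}\label{F}
|F(u)|\le|\nu|_\infty\|\xi\|\,\|\nu\|\le C_1|\nu|_\infty\|u\|_X^2\le C_2\|u\|_X^3 .
\end{equation}
Thus $K=\sup\{F(u):\|u\|_X=1\}$ is finite. It is positive because $F$ takes positive values. By homogeneity,
\begin{equation}\label{K}
F(w)\le K\|w\|_X^3\qquad\text{for all }w\in X.
\end{equation}

\smallskip
\noindent\emph{Step 1: a nonzero weak limit.}
Choose $u_n=(\xi_n,\nu_n)$ with $\|u_n\|_X=1$ and $F(u_n)\to K$. Translate each $u_n$ so that $|\nu_n|$ attains its maximum at $0$. Then \eqref{F} gives $|\nu_n(0)|\ge F(u_n)/C_1$. Along a subsequence, $u_n$ converges weakly in $X$ to some $u=(\xi,\nu)$. The $u_n$ are uniformly bounded, and they converge pointwise to $u$ because evaluation at a point is continuous on $H^1(\R)$. In particular $|\nu(0)|\ge K/C_1$, so $u\ne0$.

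\smallskip
\noindent\emph{Step 2: the equation.}
Fix $\phi=(f,g)$ with $f,g\in C_c^\infty(\R)$, and $t\in\R$. Inequality \eqref{K} for $w=u_n+t\phi$ reads
$$
F(u_n)+\big[F(u_n+t\phi)-F(u_n)\big]\le K\big(1+2t(u_n,\phi)_X+t^2\|\phi\|_X^2\big)^{3/2}.
$$
The bracket is the integral of $(\xi_n+tf)(\nu_n+tg)^2-\xi_n\nu_n^2$, which vanishes outside the support of $\phi$. Dominated convergence on the left and weak convergence on the right give
$$
K+F(u+t\phi)-F(u)\le K\big(1+2t(u,\phi)_X+t^2\|\phi\|_X^2\big)^{3/2}.
$$
This holds for all real $t$, with equality at $t=0$. The two sides thus have the same derivative at $t=0$:
\begin{equation}\label{EL}
\int_\R(\nu^2f+2\xi\nu g)\,dx=3K(u,\phi)_X .
\end{equation}
That is, $3K\,M(D)u=(\nu^2,2\xi\nu)$ in the sense of distributions. Since the right side is quadratic, $u/(3Kr)$ is a nonzero solution of the required equation.

\smallskip
\noindent\emph{Step 3: regularity.}
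If a solution lies in $H^m\times H^m$ with $m\ge1$, then so does $(\nu^2,2\xi\nu)$. By \eqref{M}, $M(k)^{-1}$ has norm at most $C(1+k^2)^{-1}$, so the solution lies in $H^{m+2}\times H^{m+2}$. Induction from $m=1$ finishes the proof.
\end{proof}

\begin{remark}
The argument also yields the minimizers obtained in \cite{AS}. By density we may take $\phi=u$ in \eqref{EL}, which with \eqref{K} gives $K\|u\|_X^2=F(u)\le K\|u\|_X^3$. As $0<\|u\|_X\le1$, this forces $\|u\|_X=1$ and $F(u)=K$, and so $u_n\to u$ strongly. For each $\lambda>0$, a multiple of $u$ therefore minimizes $\frac12\|w\|_X^2$ under the constraint $rF(w)=\lambda$.
\end{remark}

\section{Existence for other speeds and coefficients}

In this section we assume \eqref{ham} but not \eqref{family}, so that $|c|>b$ is allowed. The bound \eqref{ell} and the upper bound in \eqref{M} remain valid. Part (b) below is in the spirit of the speed limit of \cite{DDS}.

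\begin{prop}\label{other}
Let $\gamma\in(0,1)$, $\epsilon>0$, $\mu>0$, $\mu_2\in(0,+\infty]$, $b=d>0$, $a\le0$ and $c<0$. Then \eqref{sol} has a nontrivial solution in $H^\infty(\R)\times H^\infty(\R)$ in each of the following cases:
\begin{enumerate}
\item[(a)] \eqref{speed} holds and the numbers $\alpha_0,\beta_0$ in \eqref{ab} are positive;
\item[(b)] $|\omega|<\omega_*:=\inf_{k\in\R}\sqrt{(1-\gamma)j_c\ell}\,/j_b$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{exist} it suffices to check the lower bound in \eqref{M}.

(a) We have $M\ge\operatorname{diag}\big((1-\gamma)j_c-|\omega|j_b,\ \ell-|\omega|j_b\big)$, and the first entry is handled by \eqref{low}. For the second,
$$
\gamma(\ell-|\omega|j_b)=1-\gamma|\omega|-s+s^2-(\gamma b|\omega|-|a|)\mu k^2 .
$$
If $\gamma b|\omega|\le|a|$, this is at least $\frac34-s+s^2$, because $\gamma|\omega|<\gamma(1-\gamma)\le\frac14$. Otherwise, $\mu k^2\le\gamma^2s^2$ shows that it is at least $1-\gamma|\omega|-s+\frac{\beta_0}{4\gamma}s^2$, whose minimum over $s\in\R$ is $\gamma\alpha_0>0$. In both cases we obtain a quadratic polynomial in $s$ with positive minimum. It dominates a positive multiple of $1+s^2\ge1+\mu k^2$.

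(b) Let $\tau=|\omega|/\omega_*<1$. For $y\in\R^2$ we have
$$
2|\omega|j_b|y_1y_2|\le\tau\big((1-\gamma)j_cy_1^2+\ell y_2^2\big).
$$
Hence $M\ge(1-\tau)\operatorname{diag}\big((1-\gamma)j_c,\ell\big)$, and we conclude by \eqref{ell}.
\end{proof}

\begin{remark}\label{limit}
Conditions \eqref{ham}, \eqref{speed} and $a+c+2b=\frac13$ do not by themselves make $M$ positive. Take $\gamma=\frac12$, $a=0$, $b=d=128$, $c=\frac13-256$ and $\omega=\frac14$. Then $\beta_0=-6$, and $\det M(k)\sim-\frac43\mu^2k^4$ as $k\to\infty$. The coercivity on which both \cite{AS} and the present proof rely is false here, and we make no claim about solitary waves in such cases. This example has $c+d<0$, so it is not a member of the B-FD family \eqref{family}.
\end{remark}

\end{document}
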